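\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\HP{{\mathbb H}P}
\def\cO{{\mathcal O}}

\title{Circle symmetry and the elliptic genus\\ in positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $M$ be an $n$-dimensional $Spin$-manifold of positive sectional curvature
with an effective isometric circle action. We prove that the first $[n/24]+1$
twisted Dirac indices in the elliptic genus of $M$ vanish if $b_2(M)=0$.
With no assumption on $b_2$ we prove that $\hat A(M,TM)=0$ for $n>12$, and
that symmetry rank three forces any prescribed number of these indices to
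vanish in large dimensions.
\end{abstract}

\section{Introduction}\label{intro}
By a theorem of Lichnerowicz \cite{Lic}, the $\hat A$-genus obstructs positive
scalar curvature on $Spin$-manifolds. The $\hat A$-genus of an $n$-manifold
$M$ is the first coefficient of the expansion
\begin{align*}
\Phi_0(M)&=q^{-n/8}\cdot\hat A\Big(M,\bigotimes_{j\ \mathrm{odd}}\Lambda_{-q^j}TM
\otimes\bigotimes_{j>0\ \mathrm{even}}S_{q^j}TM\Big)\\
&=q^{-n/8}\cdot\big(\hat A(M)-\hat A(M,TM)\cdot q+\ldots\big)
\end{align*}
of the elliptic genus in the $\hat A$-cusp. It is natural to ask whether the
subsequent coefficients obstruct positive sectional curvature, which we simply
call positive curvature.

Dessai \cite{De} showed that they do if the symmetry rank, i.e.\ the rank of
the isometry group, is large enough. His main theorem says that the first
$(r+1)$ coefficients vanish on a positively curved $Spin$-manifold of
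dimension $>12r-4$ and symmetry rank $\geq 2r$. Weisskopf \cite{We} proved
that for symmetry rank $s$ the first $\min\{[n/16]+1,2^{s-3}\}$ coefficients
vanish, unless the rational cohomology of $M$ is $4$-periodic. See
\cite{Dechar,AmKe} for related results. In both theorems the torus has to
grow with the number of coefficients. For the Euler characteristic, on the
other hand, a torus of small fixed rank is known to suffice
\cite{KWW,Ni,NiWu}.

Our main result needs only a circle, and the number of vanishing coefficients
is still linear in the dimension.

\begin{theorem}\label{main}
Let $M$ be a closed connected $Spin$-manifold of dimension $\geq 24r>0$ with
$b_2(M)=0$. If $M$ has a metric of positive curvature and symmetry rank
$\geq 1$, then the first $(r+1)$ coefficients of $\Phi_0(M)$ vanish.
\end{theorem}

\noindent
Since $\Phi_0(\HP^{2r})=1$, the conclusion fails in dimension $8r$. So the
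bound on the dimension is optimal up to a factor of three.

For circle actions Dessai proved that $\hat A(M,TM)=0$ if $M$ is $2$-connected
of dimension $>8$. For general $Spin$-manifolds he needed rank two, and he
expected that less symmetry would do. We confirm this outside dimension $12$.

\begin{theorem}\label{rankone}
Let $M$ be a closed connected $Spin$-manifold of dimension $>8$ with a metric
of positive curvature and symmetry rank $\geq 1$. If $\dim M=12$, assume
$b_2(M)=0$. Then $\hat A(M)=\hat A(M,TM)=0$.
\end{theorem}

\noindent
For rank three the assumption on $b_2$ can be removed for every $r$. Thus in
large dimensions the rank $2r$ in Dessai's main theorem may be replaced by $3$.

\begin{theorem}\label{rankthree}
Let $M$ be a closed connected $Spin$-manifold of dimension $\geq 2^{r+3}r>0$.
If $M$ has a metric of positive curvature and symmetry rank $\geq 3$, then
the first $(r+1)$ coefficients of $\Phi_0(M)$ vanish.
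\end{theorem}

\noindent
Dessai has asked whether $\Phi_0(M)$ is constant for every positively curved
$Spin$-manifold (see \cite{We}). For circle actions this would be Theorem
\ref{main} in all dimensions $>8r$ and without the assumption on $b_2$. We do
not prove this. The places where our hypotheses enter are described in
Remark \ref{limits}.

The proof of Theorem \ref{main} is a descent. If $\Phi_0(M)$ has a pole of
high order, the involution in $S^1$ has a fixed point component $N$ of small
codimension \cite{HiSl}. The theorems of Frankel and Wilking, combined with
Smith theory, imply that the normal bundle of $N$ behaves in characteristic
numbers like a quaternionic bundle. Evaluating the equivariant elliptic genus
at an element of order four, we find that $\Phi_0(N)$ has a pole of the same
order as $\Phi_0(M)$. In codimension four this evaluation is due to Dessai
\cite{De}. The descent ends at a component fixed by the whole circle. There
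we determine the Chern classes of the normal bundle, and the derivatives of
the equivariant genus at the element of order four give a contradiction.

Sections \ref{geodesic} and \ref{rigidity} contain what we need about
curvature and about elliptic genera. In Section \ref{proofs} we deduce
Theorems \ref{main} and \ref{rankone} from a main lemma, which is proved in
Section \ref{mainproof}. Theorem \ref{rankthree} is proved in the last section.

\section{Totally geodesic submanifolds}\label{geodesic}
Manifolds and submanifolds are closed and connected, except for fixed point
sets and complements. The following results will be applied to fixed point
components of isometries.

\begin{theorem}[\cite{Fr}, \cite{Wi}]\label{connect}
Let $N$ be a totally geodesic submanifold of codimension $k$ in a positively
curved $n$-manifold $M$.
\begin{enumerate}
\item $N$ meets every totally geodesic submanifold of dimension $\geq k$.
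\item The inclusion $N\hookrightarrow M$ is $(n-2k+1)$-connected.
\end{enumerate}
\end{theorem}

\noindent
We identify $H^i(M)$ with $H^i(N)$ for $i\leq n-2k$. Suppose that $M$ and $N$
are oriented and let $e\in H^k(M;\Z)$ be the Poincar\'e dual of $N$. It
restricts to the Euler class of the normal bundle $\nu$ of $N$, and
$\int_Na=\int_Mea$ for $a\in H^*(M)$. For any coefficient ring, duality gives
(cf.\ \cite{Wi}, Lemma 2.2)
\begin{gather}
e\cdot{}:H^i(M)\to H^{i+k}(M)\ \text{ is bijective for }k\leq i\leq n-2k,\label{period}\\
H^i(M\setminus N)\cong H_{n-i}(M,N)=0\ \text{ for }i\geq 2k-1.\label{complement}
\end{gather}
The next result is used only in Section \ref{three}.

\begin{theorem}[\cite{Ke}, Theorem 4.2]\label{kennard}
Let $M$ be a simply connected positively curved $n$-manifold. Suppose that two
totally geodesic submanifolds of codimensions $k_1,k_2>0$ intersect
transversely and that $2k_1+2k_2\leq n$. Then multiplication
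$H^i(M;\Q)\to H^{i+4}(M;\Q)$ by some $x\in H^4(M;\Q)$ is surjective for
$0\leq i<n-4$ and injective for $0<i\leq n-4$.
\end{theorem}

\section{Rigidity and elements of order four}\label{rigidity}
We define $D(M)$ by $\Phi_0(M)=a\cdot q^{-D(M)/8}+(\text{higher terms})$ with
$a\neq0$, and put $D(M)=-\infty$ if $\Phi_0(M)=0$. The first $(r+1)$
coefficients vanish if and only if $D(M)<n-8r$. If $D(M)$ is finite, then
$4\mid n$ and $D(M)\equiv n\bmod 8$. We write $o(q^s)$ for a series all of
whose exponents are $>s$.

Let $q=\exp\omega$ with $\operatorname{Re}\omega<0$, and let
$$f(x)=\frac{q^{-1/4}}{e^{x/2}-e^{-x/2}}\prod_{j\geq1}
\frac{(1-q^{2j-1}e^x)(1-q^{2j-1}e^{-x})}{(1-q^{2j}e^x)(1-q^{2j}e^{-x})}.$$
This function is odd, its poles are simple and form the lattice
$\Lambda=2\pi i\Z+2\omega\Z$, and
$$f(x+2\pi i)=-f(x),\qquad f(x+\omega)=-1/f(x).$$

Let $M$ be a $Spin$-manifold with an $S^1$-action, not necessarily effective.
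For a component $F$ of $M^{S^1}$ let $\pm x_i$ be the formal roots of $TF$,
and let $y_j$ and $\kappa_j$ be the roots and rotation numbers of the normal
bundle. We use the rigidity theorem in the following form (see \cite{Decy},
Section 3, for this formulation).

\begin{theorem}[\cite{Ta,BoTa}]\label{rigid}
As meromorphic functions of $z\in\C$,
$$\Phi_0(M)=\sum_F\int_F\prod_ix_if(x_i)\prod_jf(y_j+\kappa_jz).$$
\end{theorem}

\noindent
Let $\rho=i\in S^1$ and $\sigma=\rho^2$. The fixed point components of $\rho$
and $\sigma$ are orientable (\cite{BoTa}, Lemma 10.1) and have even
codimension. The codimensions of the components of $M^\sigma$ are congruent
modulo $4$ \cite{AtHi}.

For an oriented even-dimensional manifold $X$ with roots $\pm x_i$ and an
oriented bundle $\nu$ of even rank with roots $\pm y_j$, put
$$\phi(X,\nu)=\prod_ix_if(x_i)\prod_jf(y_j)^{-1},\qquad \phi(X)=\phi(X,0).$$
The class $\phi(X,\nu)$ is the product of $q^{-(\dim X-\operatorname{rk}\nu)/8}$,
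the Euler class of $\nu$, and a power series in $q$ and the Pontrjagin classes
of $X$ and $\nu$. We have $\Phi_0(X)=\int_X\phi(X)$. The formula of Hirzebruch
and Slodowy \cite{HiSl}, which is Theorem \ref{rigid} at $z=\omega$, reads
\begin{equation}\label{two}
\Phi_0(M)=\sum_{X\subset M^\sigma}\pm\int_X\phi(X,\nu_X),
\end{equation}
where $\nu_X$ is the normal bundle of the component $X$.

We need the analogous formula near $z=\omega/2$. Let $\cO=\Q[[q^{1/2}]]$ and
$$h(x)=f(x+\omega/2)=-e^{x/2}\prod_{j\geq1}
\frac{(1-q^{2j-1/2}e^x)(1-q^{2j-3/2}e^{-x})}{(1-q^{2j-3/2}e^x)(1-q^{2j-1/2}e^{-x})}.$$
Then $h\in\cO[[x]]$, $h(0)=-1$ and $h(x)h(-x)=1$.

Let $Z$ be a component of $M^\rho$, let $X$ be the component of $M^\sigma$
containing it, and let $\nu'_Z$ be the normal bundle of $Z$ in $X$. The action
of $\rho$ is a complex structure on $\nu_X|_Z$, whose roots we denote by
$\zeta_j$. In Theorem \ref{rigid} choose the signs of the odd rotation numbers
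so that they are $\equiv1\bmod4$, and put $z=\omega/2+u$. For
$\kappa\equiv0,2,1\bmod 4$ the factor $f(y+\kappa z)$ becomes $f(y+\kappa u)$,
$-1/f(y+\kappa u)$, $h(y+\kappa u)$, respectively. The localization formula
\cite{AtBo}, applied on each $Z$, now gives
\begin{equation}\label{four}
\Phi_0(M)=\sum_{Z\subset M^\rho}\mu_Z(u),\qquad
\mu_Z(u)=\pm\int_Z\phi(Z,\nu'_Z)\prod_jh(\zeta_j).
\end{equation}
Here the characteristic classes are $S^1$-equivariant and $u$ generates
$H^2(BS^1)$. In particular
\begin{equation}\label{order}
\mu_Z(u)\in q^{-(\dim Z-\operatorname{rk}\nu'_Z)/8}\cdot\cO[[u]],
\end{equation}
and $\mu_Z(0)$ is the corresponding non-equivariant integral.

The series $\psi=h'/h\in\cO[[x]]$ is even, and $\psi(0)=\frac12+\ldots$ is a
unit of $\cO$.

\begin{lemma}\label{addition}
There is a series $\tau\in u+u^2\cO[[u]]$ such that
$$h(u+x)h(u-x)=\frac{1+\tau\psi(x)}{1-\tau\psi(x)}.$$
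\end{lemma}

\begin{proof}
Fix a small $u\neq0$ and call the left hand side $H(x)$. It is elliptic of
order two for $\Lambda$, with $H(x+\omega)=1/H(x)$ and $H(\pm\omega/2)=-1$.
So the poles of $(H-1)/(H+1)$ are simple and lie at $\pm\omega/2+\Lambda$, and
this function changes sign under translation by $\omega$. The same holds for
$\psi$. These properties determine an elliptic function up to a factor, so
$(H-1)/(H+1)=\tau\psi$. Setting $x=0$ gives
$\tau=\psi(0)^{-1}(h(u)^2-1)/(h(u)^2+1)$.
\end{proof}

\noindent
For elements of higher order we shall use the following theorem of Dessai.
It is stated in \cite{Decy} for $\exp(2\pi i/o)\in S^1$, and every element of
finite order in a torus is the image of such an element under a homomorphism.

\begin{theorem}[\cite{Decy}, Theorem 2.1]\label{cyclic}
Let a torus act on a $Spin$-manifold $M$ with $D(M)\geq n-8r$, and let
$\gamma$ be an element of finite order. Along some component of $M^\gamma$ the
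rotation angles $2\pi\vartheta_j\in[0,\pi]$ of $\gamma$ satisfy
$\sum_j\vartheta_j\leq r$.
\end{theorem}

\section{Positive curvature and the order of the pole}\label{proofs}
Let $M$ be a positively curved $Spin$-manifold of dimension $n\equiv0\bmod4$
with an effective isometric $S^1$-action. By Synge's theorem $M$ is simply
connected. Let $N$ be a component of $M^\sigma$, with codimension $k$, normal
bundle $\nu$ and dual class $e$. We consider the condition
\begin{equation}\tag{$*$}\label{star}
e\cdot H^i(M;\Q)=0\quad\text{for all }i\leq k\text{ with }i\equiv2\bmod4.
\end{equation}
The following lemma is proved in the next section.

\begin{lemma}[Main lemma]\label{mlemma}
Let $M$ and $N$ be as above and suppose $4\mid k$.
\begin{enumerate}
\item If $k=4$ and $n\geq16$, then \eqref{star} holds.
\item If $n\geq6k$ and $\nu$ has a complex structure over a submanifold
$Z\subset N$ with $(3k+1)$-connected inclusion, then \eqref{star} holds.
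\item If $n\geq6k$, $b_2(M)=0$, and $N$ is fixed by $S^1$ with all rotation
numbers equal to $1$, then $D(N)<k$.
\end{enumerate}
\end{lemma}

\noindent
Suppose now that $D:=D(M)>0$. We choose $N$ so that $q^{-D/8}$ occurs in its
summand in \eqref{two}. Then $n-2k\equiv D\equiv n\bmod8$, and we obtain
\begin{equation}\label{choice}
n-2k\geq D,\qquad 4\mid k,\qquad e\neq0\text{ in }H^k(M;\Q).
\end{equation}

\begin{lemma}\label{descent}
Assume $\dim N\leq2D$. Then $k\leq D$, and $N^\rho$ has a component $Z$ whose
codimension $k'$ in $N$ satisfies $\dim N-2k'\geq D$. If \eqref{star} holds, then
\begin{equation}\label{reduction}
\Phi_0(M)=\pm\int_Z\phi(Z,\nu'_Z)+o(q^{-k/8}).
\end{equation}
If in addition $b_2(M)=0$, then $N$ is $Spin$, $b_2(N)=0$ and $D(N)=D$.
\end{lemma}

\begin{proof}
We have $k+D\leq\dim N\leq2D$, so $k\leq D$. By Theorem \ref{connect} the
components of $M^\rho$ outside $N$ have dimension $<k$. By \eqref{order} they
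contribute $o(q^{-k/8})$ to \eqref{four}. Hence $q^{-D/8}$ occurs in
$\mu_Z(0)$ for some $Z\subset N$, and \eqref{order} gives $\dim N-2k'\geq D$.
Any other component of $N^\rho$ has dimension $<k'$. This is less than its
codimension in $N$, so its normal Euler class in $N$ vanishes. Thus
$$\Phi_0(M)=\mu_Z(0)+o(q^{-k/8}).$$

The inclusions $Z\subset N\subset M$ are $(D+1)$-connected, and $2k'\leq D$.
So the Chern classes of $\nu|_Z$ and the Euler and Pontrjagin classes of
$\nu'_Z$ extend to $M$. Consequently the rational Pontrjagin classes of $Z$
extend as well. If $e'\in H^{k'}(N)=H^{k'}(M)$ is dual to $Z\subset N$, then
\begin{equation}\label{push}
\int_Za=\int_Mee'a\qquad\text{for }a\in H^*(M;\Q).
\end{equation}
Since $\log(-h)$ is odd, $\prod_jh(\zeta_j)$ is congruent to $\pm1$ modulo the
odd Chern classes of $\nu|_Z$. By \eqref{star} these classes are annihilated
by $e$. This proves \eqref{reduction}.

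Now let $b_2(M)=0$. Then $H^2(Z;\Z)=H^2(N;\Z)=H^2(M;\Z)=0$. The class
$w_2(N)=w_2(\nu)$ restricts on $Z$ to $c_1(\nu|_Z)\bmod2$, so it vanishes.
We may therefore apply \eqref{two} to the action of $S^1/\langle\sigma\rangle$
on $N$. It shows that the integral in \eqref{reduction} is $\pm\Phi_0(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $n-8r\geq2n/3$, it suffices to show that $D(M)<2n/3$ for every
positively curved $Spin$-manifold with $b_2=0$ and an effective isometric
$S^1$-action. Let $M$ be a counterexample of least dimension, and choose $N$
as in \eqref{choice}. Then $n\geq6k$ and $D\geq4k$. The component $Z$ of Lemma
\ref{descent} is as required in the second part of the main lemma, so
\eqref{star} holds. Hence $N$ is $Spin$, $b_2(N)=0$ and $D(N)=D$. By
minimality $S^1$ acts trivially on $N$.

Take the rotation numbers at $N$ positive, and let $\kappa$ be the largest.
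Let $M_1$ be the fixed point component of $\Z/\kappa$ containing $N$, and let
$k_1\leq k$ be the codimension of $N$ in $M_1$. The circle $S^1/(\Z/\kappa)$
acts effectively on $M_1$, with all rotation numbers at $N$ equal to $1$.
Moreover $\dim M_1\geq6k_1$, so $N\subset M_1$ is $3$-connected. Its normal
bundle $\nu_1$ is complex, $N$ is $Spin$ and $H^2(N;\Z)=0$. It follows that
$M_1$ is $Spin$ with $b_2(M_1)=0$.

The Euler class $e_1\in H^{k_1}(N)=H^{k_1}(M)$ of $\nu_1$ divides $e$. If
$k_1\equiv2\bmod4$, then \eqref{star} gives $ee_1=0$ and hence $e^2=0$
rationally. This contradicts \eqref{period} and \eqref{choice}. So $k_1$ and
$\dim M_1$ are divisible by $4$. The third part of the main lemma, applied to
$N\subset M_1$, gives $D=D(N)<k_1\leq k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
We have $\hat A(M)=0$ by \cite{Lic}. Suppose $\hat A(M,TM)\neq0$. Then
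$n\geq12$ and $D=n-8$, so $k=4$ and $\dim N\leq2D$. Condition \eqref{star}
holds by the first part of the main lemma if $n\geq16$, and by assumption if
$n=12$. In Lemma \ref{descent} we have $k'\in\{0,2\}$.

If $k'=2$, then $ee'=0$ rationally, and by \eqref{push} the integral in
\eqref{reduction} vanishes. This gives $D<4$, which is false. If $k'=0$, then
\eqref{reduction} gives $D(N)=n-8$. This is impossible, since
$D(N)\equiv n-4\bmod8$.
\end{proof}

\begin{remark}\label{limits}
The assumption $b_2(M)=0$ keeps the descent inside the class of
$Spin$-manifolds, outside of which the elliptic genus need not be rigid.
Condition \eqref{star} only says that $c_1(\nu|_Z)$ is annihilated by $e$.
The constant $24$ comes from the bound $n\geq6k$, which leaves room for
products and Steenrod operations in the range \eqref{period}.
\end{remark}

\section{Proof of the main lemma}\label{mainproof}
Put $m=k/2$ and $l=k/4$. The idea is to represent the cohomology of $M$ in the
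range \eqref{period} on the fixed point components other than $N$, which have
small dimension.

We treat two cases together. In the first, $G=\langle\sigma\rangle$ and
$K=\F_2$. In the second, which is used only for the third part of the lemma,
$G=S^1$, $K=\Q$, and we consider classes of even degree only. In both cases
$H^*(BG;K)=K[t]$. Let $Y=M^G\setminus N$ and let $A$ be its cohomology ring
over $K$. The components of $M^\sigma\setminus N$ have dimension $<k$ and
divisible by $4$, so
\begin{equation}\label{small}
\dim Y\leq k-4.
\end{equation}

The inclusion of the Borel construction of $N$ into that of $M$ is
$(n-2k+1)$-connected. So for $a\in H^i(M)$, $i\leq n-2k$, there is a unique
$\tilde a\in H^i_G(M)$ which restricts to $a\in H^*(N)\subset H^*(N)[t]$.
Restricting $\tilde a$ to $Y$ and setting $t=1$, we get an element
$\theta(a)\in A$. In the given range $a\mapsto\tilde a$ respects products and
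Steenrod squares. For $G=S^1$ the construction also works over $\Z$.

\begin{claim}\label{inject}
If $2k\leq j\leq n-2k$, then $\theta$ is injective on
$\bigoplus_{j-k<i\leq j}H^i(M;K)$.
\end{claim}

\begin{proof}
For $G=S^1$ we may take $j$ even. Suppose $\theta(\sum a_i)=0$. Multiply the
$\tilde a_i$ by powers of $t$ and add them to obtain a class
$\alpha\in H^j_G(M)$ which vanishes on $Y$. Let $W=M\setminus N$. By the
localization theorem $\alpha|_W$ is annihilated by a power of $t$. By
\eqref{complement} and the Gysin sequence, multiplication by $t$ is injective
on $H^*_G(W)$ in degrees $\geq2k$. So $\alpha|_W=0$, and $\alpha|_N$ is a
multiple of the equivariant Euler class of $\nu$. This Euler class is a monic
polynomial in $t$ whose degree in $t$ exceeds that of $\alpha|_N$. Hence
$\alpha|_N=0$, and all $a_i$ vanish.
\end{proof}

\begin{proof}[Proof of the first part]
Here $Y$ is finite. Since $Sq^2t^6=t^8$, we have $\theta(a+Sq^2a)=0$ for all
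$a\in H^6(M;\F_2)$. Claim \ref{inject} with $j=8$ gives $H^6(M;\F_2)=0$. So
$H^6(M;\Q)=0$, and \eqref{star} follows.
\end{proof}

\noindent
From now on $n\geq6k$. When $\nu$ has a complex structure over $Z$ or over $N$,
we regard its Chern classes $c_j$ as classes on $M$ and orient $N$ so that
$c_m=e$. Let $\gamma$ be the total Stiefel--Whitney class of $\nu$ in the
first case and the total Chern class in the second. The equivariant Thom class
of $N$ restricts to the equivariant Euler class on $N$ and to zero on $Y$.
Therefore
\begin{equation}\label{thom}
\theta(\gamma)=0.
\end{equation}
For $y\in Y$ let $\theta_y(a)$ be the restriction of $\theta(a)$ to $y$.

\begin{claim}\label{unit}
$\theta_y(e)=\pm1$ for every $y\in Y$.
\end{claim}

\begin{proof}
We work over $\F_2$ or $\Z$, respectively. A class $a$ of positive degree
$\leq k$ has a power of degree between $2k$ and $3k$. By \eqref{period} this
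power is divisible by $e$. So a maximal ideal containing $\theta_y(e)$ would
contain $\theta_y(a)$ for every such $a$. By \eqref{thom} it would contain $1$.
\end{proof}

\noindent
Thus $\theta(e)$ is a unit of $A$. Define
$$V_{i+sk}=\theta(e)^s\cdot\theta(H^i(M;K))\qquad(k<i\leq2k,\ s\in\Z).$$
By \eqref{period} we have $\theta(H^i(M;K))\subset V_i$ for $i\leq4k$, with
equality for $k\leq i\leq4k$. Hence $V_iV_j\subset V_{i+j}$. By Claim
\ref{inject},
\begin{equation}\label{direct}
\text{the sum }\sum_{j\leq i<j+k}V_i\subset A\text{ is direct for every }j\in\Z.
\end{equation}

The next claim is the place where the full strength of \eqref{small} is used.
For the general principle of applying Steenrod operations to localized
equivariant cohomology see \cite{DwWi}.

\begin{claim}\label{gap}
$H^{2k-2}(M;\Q)=0$, and $a^2\neq0$ for every non-zero $a\in H^k(M;\Q)$.
\end{claim}

\begin{proof}
Let $G=\langle\sigma\rangle$ and $d=k-4$. Write $v\in V_j$ as
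$v=\sum_{i\leq d}v_i$ with $v_i\in H^i(Y;\F_2)$, and put
$\hat v=\sum v_it^{j-i}\in H^*(Y;\F_2)[t^{\pm1}]$. Let $S^bv\in A$ be the value
of $Sq^b\hat v$ at $t=1$. The class $\hat v$ is the restriction of some
$\tilde a\tilde e^s$ with $\deg a\leq2k$, and $Sq(e)=e\gamma$. So the Cartan
formula shows that $S^bv\in V_{j+b}$ for $b\leq k$. With a formal variable
$\lambda$ it also gives
$$(1+\lambda)^{d-j}\sum_b\lambda^bS^bv
=\sum_{i\leq d}(1+\lambda)^{d-i}\sum_{b\leq i}\lambda^bSq^bv_i.$$
The right hand side is a polynomial in $\lambda$ of degree $\leq d$, and its
coefficient of $\lambda^d$ is $\sum v_i^2=v^2$.

For $j=-2$ the coefficient of $\lambda^{d+2}$ gives
$v\in V_{-1}+\ldots+V_{d}$. By \eqref{direct} we get $v=0$. So
$H^{2k-2}(M;\F_2)=0$, which implies the first assertion.

For $j=0$ the coefficient of $\lambda^d$ gives $v+v^2\in V_1+\ldots+V_d$. By
\eqref{direct} we get $v^2=v$. So $a^2=ea$ for all $a\in H^k(M;\F_2)$. If
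$a\in H^k(M;\Z)$ and $a^2$ is torsion, it follows that $ea$ is divisible by $2$
modulo torsion. By \eqref{period} so is $a$. Hence no class which is primitive
modulo torsion has rational square zero.
\end{proof}

\noindent
We turn to the second part. For a coefficient ring $K$ let $R(K)$ be the sum
of the groups $H^i(M;K)$ with $i\leq5k$ even, modulo the relations $[b]=[eb]$
for $\deg b\leq4k$. It is graded by $\Z/k$. By \eqref{period} each element has
a unique representative in degrees $k\leq i<2k$. A class $a$ of even degree
$\leq k$ acts on $R(K)$, with $a[b]=[ab]$ whenever $\deg ab\leq5k$. These
operators commute. The submodule $B\subset R(\Q)$ generated by $[1]$ is
therefore a finite-dimensional commutative $\Z/k$-graded algebra, in which
$e=1$.

\begin{claim}\label{gcd}
For every ring homomorphism $\chi:B\to\C$, the greatest common divisor of the
$j$ with $\chi(c_j)\neq0$ is $1$ or $2$.
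\end{claim}

\noindent
The proof is given at the end of the section.

\begin{proof}[Proof of the second part]
Suppose $a$ has degree $\leq k$ and $\equiv2\bmod4$, and that $ea\neq0$. Then
$a\neq0$ in $B$. Choose a primitive idempotent $\epsilon\in B^0$ with
$\epsilon a\neq0$, and a homomorphism $\chi:B\to\C$ with $\chi(\epsilon)=1$.
By Claim \ref{gcd} there is a monomial $g$ in the $c_j$ with $\chi(g)\neq0$
and $\deg g+\deg a\equiv-2\bmod k$. The element $\epsilon g^k$ of the local
Artinian ring $\epsilon B^0$ is not nilpotent, so it is a unit. Hence
$\epsilon ga$ is a non-zero element of $B^{-2}$. But $B^{-2}=0$ by Claim
\ref{gap}.
\end{proof}

\begin{proof}[Proof of the third part]
Let $G=S^1$. We first determine the Chern classes of $\nu$ modulo the
annihilator of $e$.

Since $c_1=0$, the equivariant first Pontrjagin class of $M$ restricts to
$p_1(M)+mt^2$ on $N$. At $y\in Y$ it restricts to $\sum\kappa_j^2\,t^2$, and by
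\eqref{small} there are more than $m$ non-zero rotation numbers $\kappa_j$.
So $x=\theta(p_1(M))\in V_4$ has the positive value $\sum\kappa_j^2-m$ at $y$.
In particular $x$ is a unit of $A$. As $\dim V_i$ is periodic in $i$, it
follows that $V_{i+4}=xV_i$ for all even $i$.

By Claim \ref{gap} we have $V_{-2}=0$, and the ring $V_0$ has no non-zero
nilpotent elements. Thus $\theta(c_j)=0$ for odd $j$. Moreover $V_0$ embeds in
$H^0(Y;\Q)$, so it has a basis of orthogonal idempotents. For each such
idempotent $\epsilon$ we can write
$$\epsilon\,\theta(c_{2j})=\beta_j\,\epsilon x^j,\qquad
\beta_j\in\Q,\quad\beta_0=1.$$
By Claim \ref{unit}, $\beta_lx^l$ takes the values $\pm1$ at the points where
$\epsilon=1$. Since the values of $x$ are positive, $x$ has the same value
$x_0$ at all these points. So $\epsilon(x-x_0)$ is nilpotent. By \eqref{thom}
we have $\sum\beta_j\,\epsilon x^j=0$, while
$\epsilon,\epsilon x,\ldots,\epsilon x^{l-1}$ are linearly independent by
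\eqref{direct}. Hence $\sum\beta_jX^j$ is a minimal polynomial of
$\epsilon x\in\epsilon A$, and it must be $(1-X/x_0)^l$.

It follows that $\theta(c_{2j})=\binom lj\theta(c_2/l)^j$ for all $j$. By
Claim \ref{inject},
\begin{equation}\label{chern}
e\cdot c(\nu)=e\cdot(1+c_2/l)^l\quad\text{in }H^*(M;\Q).
\end{equation}

The rational Pontrjagin classes of $N$ extend to $M$. So in the integral
$\mu_N(u)$ we may use \eqref{chern} to replace the non-equivariant roots of
$\nu$ by $l$ pairs $\pm\xi$, where $\xi^2=-c_2/l$. Lemma \ref{addition} gives
$$\mu_N(u)=\pm\int_N\phi(N)\left(\frac{1+\tau\psi(\xi)}{1-\tau\psi(\xi)}\right)^l
=\pm\sum_{j\geq0}a_j\,\tau^j\int_N\phi(N)\,\psi(\xi)^j$$
with positive integers $a_j$. The other components of $M^\rho$ have dimension
$<k$. We have $\cO[[u]]=\cO[[\tau]]$, and the left hand side of \eqref{four}
does not depend on $\tau$. Comparing coefficients and using \eqref{order}, we get
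$$\int_N\phi(N)\,\psi(\xi)^j=o(q^{-k/8})\qquad\text{for all }j\geq1.$$
Finally, $\psi(\xi)-\psi(0)$ is nilpotent in $H^*(N;\cO)$ and $\psi(0)$ is a
unit of $\cO$. So $1$ is an $\cO$-linear combination of the $\psi(\xi)^j$,
$j\geq1$. Therefore $\Phi_0(N)=\int_N\phi(N)=o(q^{-k/8})$.
\end{proof}

\noindent
It remains to prove Claim \ref{gcd}. The use of the primes $2$ and $3$ follows
Kennard \cite{Ke}, and the use of Chern classes follows Nienhaus \cite{Ni}.
Their theorems concern periodicity starting in degree zero (see \cite{KMN} for
degree one). Here it starts in degree $k$, and $H^k(M)$ may have any rank.

\begin{proof}[Proof of Claim \ref{gcd}]
An integral class $a$ of even degree $\leq k$ preserves a lattice in $R(\Q)$,
so $\chi(a)$ is an algebraic integer. Let $p\in\{2,3\}$. Reducing modulo a
maximal ideal over $p$, we get a homomorphism $\bar\chi$ from the polynomial
ring $C=\F_p[c_1,\ldots,c_m]$ to $\bar\F_p$, with $\bar\chi(c_m)=1$. If all
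monomials of $g\in C$ have degree divisible by $k$, then
\begin{equation}\label{factor}
g[1]=0\text{ in }R(\F_p)\quad\Longrightarrow\quad\bar\chi(g)=0.
\end{equation}
Indeed, an integral lift of $g$ then sends $[1]$ to $p[a]$ for some
$a\in H^k(M;\Z)$.

Let $P=\sum\lambda^iP^i$ be the total Steenrod power, where $P^i=Sq^{2i}$ if
$p=2$. On $C$ it is induced by the substitution
$\zeta\mapsto\zeta+\lambda\zeta^p$ in the roots. The same formulas for $P(c_j)$
hold on $M$, since $M$ and $Z$ have the same cohomology in degrees $\leq3k$.
For the same reason the odd Steenrod squares vanish on the $c_j$. Write
$P(c_m)=c_m\pi$ with $\pi\in1+\lambda C[\lambda]$.

We compute modulo $\lambda^{m+1}$. Then $P$ raises degrees by at most $2k$, so
$$[P(c_jb)]=P(c_j)[P(b)]\qquad\text{whenever }\deg c_jb\leq3k.$$
Let $g\in C$ be a monomial of degree $sk>0$, and let $a\in H^k(M;\F_p)$
represent $g[1]$. One obtains $a$ from $1$ by multiplying by the factors of
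$g$ one at a time, and dividing by $e$ whenever the degree becomes $\geq2k$.
There are $s-1$ divisions, and the degree stays below $3k$. Hence
$[P(a)]=\pi^{1-s}P(g)[1]$. On the other hand $[P^ma]=[a^p]=g^p[1]$. By
\eqref{factor},
\begin{equation}\label{unstable}
\text{the coefficient of }\lambda^m\text{ in }
\bar\chi(\pi)^{1-s}\,\bar\chi(P(g))\text{ is }\bar\chi(g)^p.
\end{equation}

Write the greatest common divisor of the $j$ with $\bar\chi(c_j)\neq0$ as $Qd$,
where $Q$ is a power of $p$ and $p\nmid d$. We show that $d$ divides $p-1$.
Suppose not, so that $d>p$. We have $Q\mid m$ and
$$\sum_j\bar\chi(c_j)X^j=\prod_{i=1}^{m/Q}(1+b_iX)^Q$$
for certain $b_i\in\bar\F_p$. Their elementary symmetric functions $s_j$
vanish unless $d\mid j$. Choose $j$ such that $j+p-1$ is prime to $p$ and
$s_{j+p-1}\neq0$. Then $j>0$ and $s_j=0$.

Now $\bar\chi(P(c_{Qj}))$ is the $Q$th power of the $j$th elementary symmetric
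function of the $b_i+\lambda b_i^p$. The coefficient of $\lambda$ in this
function is
\begin{align*}
&s_1s_j-(j+1)s_{j+1}&&\text{if }p=2,\\
&(s_1^2-2s_2)s_j-s_1s_{j+1}+(j+2)s_{j+2}&&\text{if }p=3.
\end{align*}
It is non-zero, since $s_1=s_j=0$. So $\bar\chi(P(c_{Qj}))$ vanishes to order
exactly $Q$ at $\lambda=0$. The monomial $g=c_{Qj}^{m/Q}$ has degree $jk$, it
satisfies $\bar\chi(g)=0$, and $\bar\chi(P(g))$ vanishes to order exactly $m$.
This contradicts \eqref{unstable}.

The greatest common divisor in the claim divides $Qd$ for both primes. So it
divides a power of $2$ and also twice a power of $3$.
\end{proof}

\section{Symmetry rank three}\label{three}
We deduce Theorem \ref{rankthree} from Theorem \ref{main} by finding a
transverse intersection, which forces $b_2=0$. The next lemma is a quantitative
$2$-primary version of the splitting of torus representations due to Kennard,
Wiemeler and Wilking \cite{KWW,KWW2}. It rests on the classical fact that the
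Fano plane does not lift to $\Z/4$.

\begin{lemma}\label{lattice}
Let $\Omega\subset\Z^3$ be a generating set with at most $4r$ elements outside
$2^r\Z^3$. Then there are a lattice $L$ with $2^{r-1}\Z^3\subset L\subset\Z^3$
and elements $\alpha,\beta\in\Omega\cap L$, independent in $L/2L$, such that
$\alpha+\beta+2L$ does not meet $\Omega$.
\end{lemma}

\begin{proof}
Consider seven vectors representing the non-zero classes of $L/2L$, where $L$
is a lattice of rank three. We claim that three of them have determinant
$\equiv2\bmod4$ with respect to $L$. Suppose not. After changing signs and the
basis of $L/4L$, four of the vectors are the standard basis vectors and
$(1,1,1)$ modulo $4$. Since all even determinants vanish modulo $4$, the other
three are $\pm(1,1,0)$, $\pm(1,0,1)$ and $\pm(0,1,1)$. But these have
determinant $\pm2$.

We construct lattices $L_j\subset\Z^3$ of index $2^j$ such that
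$\Omega\cap L_j$ spans $L_j/2L_j$, starting with $L_0=\Z^3$. If $\Omega$ meets
all seven non-zero classes of $L_j/2L_j$, choose three elements as above and
let $L_{j+1}$ be generated by them and $2L_j$. It has index $2$ in $L_j$, and
the three elements have odd determinant with respect to it. At least four
elements of $\Omega$ lie in $L_j\setminus L_{j+1}$.

If this step were possible for $j=0,\ldots,r-1$, at least $4(r-1)+7$ elements
of $\Omega$ would lie outside $2L_{r-1}\supset2^r\Z^3$. So for some $j<r$ the
classes met by $\Omega\cap L_j$, together with $0$, form a proper spanning
subset of $L_j/2L_j$. Such a subset is not closed under addition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankthree}]
By Theorem \ref{rankone} we may assume $r\geq2$, so that $n\geq32r$. Suppose
$D(M)\geq n-8r$. Let $T=\R^3/\Z^3$ act effectively by isometries, and let
$\Gamma\cong(\Z/2^r)^3$ be its $2^r$-torsion subgroup.

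For $\gamma\in\Gamma$ let $X_\gamma\subset M^\gamma$ be a component as in
Theorem \ref{cyclic}. Each non-zero $\vartheta_j$ is at least $2^{-r}$, so
$X_\gamma$ has codimension at most $2^{r+1}r\leq n/4$. Applying Theorem
\ref{connect} to three generators of $\Gamma$, we find a component $F$ of
$M^\Gamma$ of dimension $\geq n/4$. It meets every $X_\gamma$, and hence lies
in every $X_\gamma$. For a non-trivial character $\Gamma\to\R/\Z$ the mean
distance of the values from $0$ is $1/4$. Averaging the inequalities
$\sum\vartheta_j\leq r$ over $\Gamma$, we see that $F$ has codimension
$\leq8r$.

In particular, the fixed point components through $F$ of all subgroups of
$\Gamma$ are simply connected. Along a composition series of $\Gamma$, each is
a fixed point component of an orientation preserving map of order $\leq2$ on
the preceding one. So $\dim F$ is even, and $T$ fixes a point of $F$ by
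Berger's theorem \cite{Be}. Let $\Omega$ be the set of weights at this point,
with one choice of sign for each. Then Lemma \ref{lattice} applies.

The annihilators of $2L+\Z\alpha$, $2L+\Z\beta$ and $2L+\Z\alpha+\Z\beta$ in $T$
are subgroups of $\Gamma$. Let $N_1$, $N_2$ and $M_0$ be their fixed point
components through $F$. By the choice of $\alpha$ and $\beta$, the manifolds
$N_1$ and $N_2$ have positive codimensions $k_1$ and $k_2$ in $M_0$ and meet
transversely along the component of $N_1\cap N_2$ through $F$. Since
$k_1+k_2\leq8r$ and $\dim M_0\geq24r$, Theorem \ref{connect} shows that
$N_1\cap N_2$ has no other component. So Theorem \ref{kennard} applies to
$M_0$ and gives a class $x$ of degree four. Moreover $M_0$ and $M$ have the
same cohomology in degrees $\leq16r$.

Now take any circle in $T$ and choose $N$ as in \eqref{choice}, so that
$k\leq4r$. Since $D(M)\geq2n/3$, Lemma \ref{descent} and the second part of the
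main lemma show that \eqref{star} holds. Thus $e\cdot H^2(M;\Q)=0$. But $e$ is
a non-zero multiple of $x^{k/4}$, so multiplication by $e$ is injective on
$H^2(M;\Q)$. Hence $b_2(M)=0$, and Theorem \ref{main} gives $D(M)<n-8r$. This
contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AmKe} M. Amann and L. Kennard: Positive curvature and torus symmetry
in small dimensions, I, arXiv:1512.01302.
\bibitem{AtBo} M.F. Atiyah and R. Bott: The moment map and equivariant
cohomology, {\em Topology} {\bf 23} (1984), 1--28.
\bibitem{AtHi} M.F. Atiyah and F. Hirzebruch: Spin-manifolds and group actions,
in: {\em Essays on Topology and Related Topics}, Springer (1970), 18--28.
\bibitem{Be} M. Berger: Trois remarques sur les vari\'et\'es riemanniennes \`a
courbure positive, {\em C. R. Acad. Sci. Paris} {\bf 263} (1966), 76--78.
\bibitem{BoTa} R. Bott and C.H. Taubes: On the rigidity theorems of Witten,
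{\em J. Amer. Math. Soc.} {\bf 2} (1989), 137--186.
\bibitem{De} A. Dessai: Obstructions to positive curvature and symmetry,
arXiv:math/0104256; {\em Adv. Math.} {\bf 210} (2007), 560--577.
\bibitem{Decy} A. Dessai: Cyclic actions and elliptic genera,
arXiv:math/0104255.
\bibitem{Dechar} A. Dessai: Characteristic numbers of positively curved
spin-manifolds with symmetry, {\em Proc. Amer. Math. Soc.} {\bf 133} (2005),
3657--3661.
\bibitem{DwWi} W.G. Dwyer and C.W. Wilkerson: Smith theory revisited,
{\em Ann. of Math.} {\bf 127} (1988), 191--198.
\bibitem{Fr} T. Frankel: Manifolds with positive curvature,
{\em Pacific J. Math.} {\bf 11} (1961), 165--174.
\bibitem{HiSl} F. Hirzebruch and P. Slodowy: Elliptic genera, involutions, and
homogeneous spin manifolds, {\em Geom. Dedicata} {\bf 35} (1990), 309--343.
\bibitem{Ke} L. Kennard: On the Hopf conjecture with symmetry,
{\em Geom. Topol.} {\bf 17} (2013), 563--593.
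\bibitem{KMN} L. Kennard, L. Mouill\'e and J. Nienhaus: On Hopf's conjecture
and positive second intermediate Ricci curvature, arXiv:2507.16936.
\bibitem{KWW} L. Kennard, M. Wiemeler and B. Wilking: Splitting of torus
representations and applications in the Grove symmetry program,
arXiv:2106.14723.
\bibitem{KWW2} L. Kennard, M. Wiemeler and B. Wilking: Positive curvature,
torus symmetry, and matroids, arXiv:2212.08152.
\bibitem{Lic} A. Lichnerowicz: Spineurs harmoniques,
{\em C. R. Acad. Sci. Paris} {\bf 257} (1963), 7--9.
\bibitem{Ni} J. Nienhaus: An improved four-periodicity theorem and a conjecture
of Hopf with symmetry, arXiv:2211.13151.
\bibitem{NiWu} J. Nienhaus and D. Wulle: The Hopf conjecture with
$T^3$-symmetry, arXiv:2610.22173.
\bibitem{Ta} C.H. Taubes: $S^1$ actions and elliptic genera,
{\em Comm. Math. Phys.} {\bf 122} (1989), 455--526.
\bibitem{We} N. Weisskopf: Positive curvature and the elliptic genus,
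{\em New York J. Math.} {\bf 23} (2017), 193--212.
\bibitem{Wi} B. Wilking: Torus actions on manifolds of positive sectional
curvature, {\em Acta Math.} {\bf 191} (2003), 259--297.
\end{thebibliography}

\end{document}
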